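\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[A local proof of strong backward uniqueness]{A short local proof of strong backward uniqueness for sublinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong backward uniqueness theorem of Arya and Banerjee for sublinear parabolic equations. It consists of one weighted energy inequality and a Moser iteration in the exponent of the weight. The proof is local, so it needs neither a growth condition on the solution nor decay of the derivatives of the coefficients. It also covers the endpoint $q=1$ for variable coefficients.
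\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

This note concerns strong backward uniqueness for the equation
\begin{equation}\label{eq}
\dv(A(X)\nabla v)+v_t+Wv+h(X,v)=0,\qquad X=(x,t)\in\Om_T=\Om\times[0,T),
\end{equation}
where $\Om\subset\Rn$ is open and connected. The matrix $A$ is symmetric and, with $\nabla_X$ denoting the gradient in space and time,
\begin{equation}\label{coef}
\lambda|\xi|^2\le A\xi\cdot\xi\le\Lambda|\xi|^2,\qquad |\nabla_XA|\le M,\qquad |W|\le M
\end{equation}
for some positive $\lambda,\Lambda,M$. The sublinear term has $h(X,0)=0$, and together with its primitive $H(X,z)=\int_0^zh(X,z')\,dz'$ it satisfies, for some $q\in[1,2)$ and $\varepsilon_0>0$,
\begin{equation}\label{str}
\begin{aligned}
&0<z\,h(X,z)\le qH(X,z)\quad\text{for }z\ne0,\qquad &&H(X,z)\ge\varepsilon_0\quad\text{for }|z|>1,\\
&|\nabla_XH(X,z)|\le MH(X,z), &&|h(X,z)|\le M(1+|z|).
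\end{aligned}
\end{equation}
As in \cite{AB}, it is understood that the chain rule applies to $H(X,u(X))$. We record this in \eqref{chain} and check there that continuity of $h(X,\cdot)$ away from $z=0$ is enough. The model case is
\[
h(X,z)=\sum_{i=1}^l c_i(X)|z|^{p_i-2}z,\qquad p_i\in[1,2),
\]
with Lipschitz functions $c_i$ lying between two positive constants.

Since $h(X,v)/v$ is unbounded near the zeros of $v$, the linear theory does not apply to \eqref{eq}. In the elliptic case, Soave and Weth \cite{SW} proved weak unique continuation, and the strong property was then obtained by R\"uland \cite{Ru} and, for two phase power nonlinearities, by Soave and Terracini \cite{ST}. In the parabolic case with exponents in $(1,2)$, Banerjee and Manna \cite{BM} extended the method of \cite{EF}, \cite{EFV} to show that $v(\cdot,0)$ is zero if it has a zero of infinite order.

Arya and Banerjee \cite[Theorem 1.1]{AB} went on to prove strong backward uniqueness in $\Rn\times[0,1]$. Their hypotheses are \eqref{coef} and \eqref{str}, strengthened by
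\[
|\nabla_xA|\le\frac{M}{1+|x|},\qquad|\nabla_xH|\le\frac{C_0H}{1+|x|},\qquad|h|\le C_0\sum_{i=1}^l|z|^{p_i-1}\quad\text{with }p_i\in[1,2).
\]
They conclude that $v\equiv0$ in each of the following cases:
\begin{itemize}
\item[i)] $q$ and all $p_i$ exceed $1$, $|v|\le Ce^{C|x|^2}$, and $v$ vanishes to infinite order in space at $(0,0)$;
\item[ii)] $A=\mathbb I$, $v$ is bounded, and $v$ vanishes to infinite order in space-time at $(0,0)$.
\end{itemize}
Theirs is the only proof known to us, and it has three components. Case i) uses the theorem of \cite{BM}, which rests on one Carleman estimate, and then a second Carleman estimate built on the work of Wu and Zhang \cite{WZ}. Case ii) uses a monotonicity formula of Weiss type. We replace all three by the single inequality \eqref{carl}, and quote only interior regularity for linear equations and the Sobolev inequality. The result is the following.

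\begin{thrm}\label{main}
Assume \eqref{coef} and \eqref{str}. Let $v$ be a weak solution of \eqref{eq} which is bounded on compact subsets of $\Om_T$. If $v$ vanishes to infinite order in space at a point $(x_0,0)$ with $x_0\in\Om$, then $v\equiv0$ in $\Om_T$.
\end{thrm}

\begin{rmrk}
Taking $\Om=\Rn$ and $T=1$ gives both i) and ii), because infinite order vanishing in space-time implies it in space. Theorem \ref{main} also shows that ii) holds for variable $A$, which was asked in \cite[Remark 1.2]{AB}.
\end{rmrk}

\begin{rmrk}
For the heat equation a growth condition cannot be avoided, as the example of Jones \cite{J} shows. This does not conflict with Theorem \ref{main}, since \eqref{str} excludes $h\equiv0$.
\end{rmrk}

The simplification comes from the following observation. The usual Carleman method lets a parameter tend to infinity and must absorb all errors uniformly in it, which is what makes the weights delicate. Under \eqref{str}, however, the favorable side of the estimate contains $|u|^q$ with $q<2$. By the Sobolev inequality, that side controls the integral of $u^2$ against a \emph{higher power} of the weight. Errors in $u^2$ can therefore be iterated instead of absorbed, and polynomial losses in the parameter do no harm. We absorb them only once, for a fixed value of the parameter, to start the iteration.

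The separate ingredients are known. Gaussian weights and the associated multiplier go back to Poon \cite{Po} and Escauriaza and Fern\'andez \cite{EF}, and the shift of the weight in time is used in \cite{F}, \cite{EFV}. The positivity of $2H-zh$ is the common basis of \cite{SW}, \cite{Ru}, \cite{ST}, \cite{BM} and \cite{AB}. Our starting bound \eqref{start}, which we prove in full, is a form of the passage from vanishing in space to vanishing in space-time found in \cite{AV}, \cite{F} and \cite{BM}. Deducing local vanishing from control of $|\nabla u|^2+|u|^q$ is the idea of the energy method for dead cores, see D\'iaz and V\'eron \cite{DV}, where the nonlinearity has the opposite sign. The iteration scheme is Moser's \cite{Mo}. What appears to be new is the use of these last two ideas for unique continuation, and the local statement that results.

Section \ref{s:pre} fixes the notation and states the weighted inequality. Section \ref{s:proof} proves it and derives Theorem \ref{main}.

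\section{Notation and preliminaries}\label{s:pre}

The operators $\nabla$ and $\dv$ act in $x$ only, and $Q_r=B_r\times(0,r)$, where $B_r=\{|x|<r\}$.

\begin{dfn}
A function $v$ vanishes to infinite order in space at $(x_0,t_0)$ if $v(x,t_0)=O(|x-x_0|^k)$ as $x\to x_0$, for every $k>0$.
\end{dfn}

After a reversal of time, the next statement is the classical interior regularity theorem for linear parabolic equations; see \cite{LSU}, \cite{Li}.

\begin{lemma}\label{reg}
Let $A$ satisfy \eqref{coef}, and let $w$ be a bounded weak solution of $\dv(A\nabla w)+w_t=f$ in $Q_{2r}$, with $f$ bounded. Then $w$ and $\nabla w$ are continuous on $\overline{Q_r}$, we have $w_t,\nabla^2w\in L^p(Q_r)$ for all $p<\infty$, and
\[
\|\nabla w\|_{L^\infty(Q_r)}\le C(n,\lambda,\Lambda,M,r)\big(\|w\|_{L^\infty(Q_{2r})}+\|f\|_{L^\infty(Q_{2r})}\big).
\]
\end{lemma}

This applies to the solution in Theorem \ref{main}, because $Wv+h(X,v)$ is locally bounded. We always work with the continuous representative of $v$.

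We need two elementary facts about $H$. By \eqref{str}, $H(X,z)/|z|^q$ is nonincreasing in $|z|$ on each half line. Hence for $R>1$,
\begin{equation}\label{Hbd}
\varepsilon_0R^{-q}|z|^q\le H(X,z)\le M(1+R)|z|\qquad\text{if }|z|\le R.
\end{equation}
Next, let $u\in W^{1,p}(Q_r)$ with $p>n+1$, and put $\cH(X)=H(X,u(X))$. Since $H$ is locally Lipschitz, $\cH\in W^{1,p}(Q_r)$. We use the chain rule in the form
\begin{equation}\label{chain}
|\nabla_X\cH-h(X,u)\nabla_Xu|\le M\cH\qquad\text{a.e.}
\end{equation}
It holds whenever $h(X,\cdot)$ is continuous away from $0$. Indeed, both gradients vanish a.e.\ on $\{u=0\}$. At a point $X$ where $u\ne0$ and both $u$ and $\cH$ are differentiable, it follows by letting $X'\to X$ in $|\cH(X')-H(X,u(X'))|\le(e^{M|X'-X|}-1)\cH(X')$.

We now introduce the weights. Let $a,r\in(0,\frac12]$ and write
\[
s=t+a,
\]
so that $0<s\le1$ in $Q_r$. For parameters $\beta\ge\frac12$ and $\gamma>0$, set
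\begin{equation}\label{GZF}
G=s^{-\gamma-n\beta}e^{-\frac{\beta|x|^2}{2s}},\qquad
Z=\partial_t+\frac\beta s\,x\cdot\nabla,\qquad
F=\frac\gamma s+\beta\Big(\beta-\frac12\Big)\frac{|x|^2}{s^2}.
\end{equation}
Then $\nabla G=-\frac\beta sxG$ and $G_t+\dv(\frac\beta sxG)=-FG$. Consequently, if $\varphi\in W^{1,1}(Q_r)$ vanishes near $\{|x|=r\}\cup\{t=r\}$, then
\begin{equation}\label{ibp}
\int(Z\varphi)\,G=\int F\varphi\,G-\int_{t=0}\varphi\,G .
\end{equation}
Here and below, $\int$ denotes integration over $Q_r$ and $\int_{t=0}$ integration over $B_r\times\{0\}$. Our inequality of Carleman type reads as follows.

\begin{thrm}\label{ce}
Assume \eqref{coef} and \eqref{str} in $Q_r$, and $A(0,0)=\mathbb I$. Let $u$ have the regularity stated in Lemma \ref{reg} and vanish near $\{|x|=r\}\cup\{t=r\}$. Put
\[
g=\dv(A\nabla u)+u_t+h(X,u),\qquad D=A\nabla u\cdot\nabla u,\qquad\cH=H(X,u).
\]
Then for every smooth function $\kappa\ge0$ on $\overline{Q_r}$,
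\begin{equation}\label{carl}
\begin{split}
\int\Big[(Zu)^2+\Big(\kappa-F-\frac{2\beta}s-\omega\Big)D&+(2F-q\kappa-\omega)\cH\Big]G\\
&\le\int\Big[\Big(\frac{\kappa^2}4+|\nabla\kappa|^2\Big)u^2+2g^2\Big]G+2\int_{t=0}\cH G,
\end{split}
\end{equation}
where, for a constant $C_1=C_1(n,\lambda,\Lambda,M)$,
\[
\omega=C_1\Big(1+\frac{\beta|x|}s+(|x|+t)^2\,\frac{\beta^2|x|^2}{s^2}\Big).
\]
\end{thrm}

Because $q<2$, there is room to choose $\kappa$ between $F$ and $2F/q$, and so to gain both $D$ and $\cH$.

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{ce}]
With $f=g+\frac\beta s(\mathbb I-A)x\cdot\nabla u$, the definition of $g$ becomes
\[
(Zu-f)G+\dv(GA\nabla u)+h(X,u)G=0.
\]
We multiply by $Y=2Zu-\kappa u$, integrate, and bound the three terms from below. For the first, we use the identity
\begin{equation}\label{one}
Y(Zu-f)=(Zu)^2-\frac{\kappa^2}4u^2-f^2+\Big(\frac Y2-f\Big)^2
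\end{equation}
and discard the last square.

For the second, suppose for a moment that $u$ is smooth. Since $\nabla Zu=Z\nabla u+\frac\beta s\nabla u$,
\[
A\nabla u\cdot\nabla Y=ZD+\Big(\frac{2\beta}s-\kappa\Big)D-(ZA)\nabla u\cdot\nabla u-uA\nabla u\cdot\nabla\kappa .
\]
Integrate by parts in $x$, apply \eqref{ibp} to $D$, and discard $\int_{t=0}DG\ge0$. This gives
\begin{equation}\label{two}
\int Y\dv(GA\nabla u)\ge\int\Big[\Big(\kappa-F-\frac{2\beta}s\Big)D+(ZA)\nabla u\cdot\nabla u+uA\nabla u\cdot\nabla\kappa\Big]G .
\end{equation}
Both sides are continuous under $L^2$ convergence of $u,u_t,\nabla u,\nabla^2u$, so \eqref{two} extends to our $u$ by mollification.

For the third, we use \eqref{chain}, the bound $uh(X,u)\le q\cH$, and \eqref{ibp} applied to $\cH$:
\begin{equation}\label{three}
\int Yh(X,u)G\ge\int\Big[2F-q\kappa-2M\Big(1+\frac{\beta|x|}s\Big)\Big]\cH G-2\int_{t=0}\cH G .
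\end{equation}
Finally, \eqref{coef} and $A(0,0)=\mathbb I$ give, with $C=C(n,\lambda,\Lambda,M)$,
\[
f^2\le2g^2+C(|x|+t)^2\frac{\beta^2|x|^2}{s^2}D,\qquad
|ZA|\le C\Big(1+\frac{\beta|x|}s\Big),\qquad
|uA\nabla u\cdot\nabla\kappa|\le|\nabla\kappa|^2u^2+CD .
\]
Inserting these bounds in \eqref{one}--\eqref{three} and adding, we obtain \eqref{carl}.
\end{proof}

We next show that a zero of infinite order forces $v$ to vanish in a paraboloid of locally uniform size.

\begin{lemma}\label{local}
Assume \eqref{coef} and \eqref{str}, and let $v$ be a weak solution of \eqref{eq} which is bounded on compact subsets of $\Om_T$. For each compact $E\subset\Om_T$ there is $\tau>0$ such that, if $v$ vanishes to infinite order in space at $(x_0,t_0)\in E$, then
\[
v(x,t)=0\qquad\text{whenever}\qquad\lambda^{-1}|x-x_0|^2<t-t_0<\tau .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Localization.}
Fix a compact neighborhood $E'$ of $E$ relative to $\Om_T$. Constants may depend on $n$, the constants in \eqref{coef} and \eqref{str}, $E$, $E'$ and $\sup_{E'}|v|$. They never depend on $(x_0,t_0)$, $a$ or $\beta$, and dependence on $\gamma$ is shown by a subscript. Since \eqref{str} persists when $q$ is increased, we may assume that $q<2$ is so close to $2$ that
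\begin{equation}\label{chi}
1<\chi:=\frac4{2+q}\le\frac{n+1}n .
\end{equation}

The substitution $(x,t)\mapsto(x_0+A(x_0,t_0)^{1/2}x,\,t_0+t)$ preserves our hypotheses, with new constants that do not depend on $(x_0,t_0)$. We may thus assume that $(x_0,t_0)=(0,0)$ and $A(0,0)=\mathbb I$, and it suffices to prove that $v=0$ in $\{|x|^2<t<\tau\}$.

Let $\theta=(2-q)/3$, and fix a constant $r\in(0,\frac12]$ such that $Q_{2r}$ corresponds to a subset of $E'$ and $8C_1r^2\le\theta$. Take $\eta\in C_0^\infty(B_r\times(-r,r))$ with $\eta=1$ on $Q_{r/2}$, and set $u=\eta v$. In the notation of Theorem \ref{ce},
\[
g=-Wu+h(X,u)-\eta h(X,v)+2A\nabla\eta\cdot\nabla v+v\big(\eta_t+\dv(A\nabla\eta)\big).
\]
Lemma \ref{reg} and \eqref{Hbd} therefore give
\begin{equation}\label{bounds}
|u|+|\nabla u|+|g|\le C\ \text{ and }\ c|u|^q\le\cH\le C|u|\ \text{ in }Q_r,\qquad |g|\le M|u|\ \text{ in }Q_{r/2}.
\end{equation}
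By hypothesis $|u(x,0)|=O(|x|^k)$ for every $k$, while $\int_{\Rn}|x|^ke^{-\beta|x|^2/(2a)}dx=O(a^{k/2})$. Hence, for fixed $\beta$ and $\gamma$,
\begin{equation}\label{bdry}
\int_{t=0}\Big(\cH+\frac{u^2}s\Big)G=o(1)\qquad\text{as }a\to0 .
\end{equation}
We always let $a\to0$ with $\beta$ and $\gamma$ fixed, so no uniformity is needed in \eqref{bdry}.

\medskip
\emph{Step 2: A starting bound.}
We claim that for every $\gamma\ge5/(2-q)$,
\begin{equation}\label{start}
\limsup_{a\to0}\int u^2s^{-\gamma-\frac n2}e^{-\frac{|x|^2}{4s}}\le C_\gamma .
\end{equation}
Take $\beta=\frac12$. Then $G$ is the weight in \eqref{start} and $F=\gamma/s$. Put
\[
\kappa=\frac{\gamma+1}s+s^{-3/4},\qquad\psi=\frac{\gamma+1}s-s^{-4/5};
\]
all that matters about the exponents is that $\frac23<\frac34<\frac45<1$. From $(Zu)^2\ge\frac\psi2Z(u^2)-\frac{\psi^2}4u^2$, together with \eqref{ibp} for $\varphi=\psi u^2$ and \eqref{bdry}, we get the Hardy inequality
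\[
\int\Big[(Zu)^2-\frac{\kappa^2}4u^2\Big]G\ge\int\mu u^2G-o(1),
\]
where
\[
4\mu=2F\psi-2\psi_t-\psi^2-\kappa^2=\tfrac25s^{-9/5}-2(\gamma+1)s^{-7/4}-s^{-8/5}-s^{-3/2}.
\]
In particular $\mu\to+\infty$ as $s\to0$. Moreover $\kappa-F-\frac1s=s^{-3/4}$ and $2F-q\kappa\ge\frac3s-2s^{-3/4}\ge s^{-3/4}$. Since $\nabla\kappa=0$, \eqref{carl} and \eqref{bdry} yield
\begin{equation}\label{abs}
\int\Big[\mu u^2+(s^{-3/4}-\omega)(D+\cH)-2g^2\Big]G\le o(1).
\end{equation}

Let $\Sigma=Q_r\cap\{s<\delta,\ |x|<s^{1/3}\}$. On this set $\omega\le3C_1s^{-2/3}$. We can therefore fix $\delta=\delta_\gamma>0$ so that $\Sigma\subset Q_{r/2}$, and $\omega\le s^{-3/4}$ and $\mu\ge1+2M^2$ on $\Sigma$. By \eqref{bounds}, the bracket in \eqref{abs} is then at least $u^2$ on $\Sigma$, and at least $u^2-C_\gamma s^{-2}$ on $Q_r\setminus\Sigma$. On the latter set either $s\ge\delta$ or $|x|^2/s\ge s^{-1/3}$, so $s^{-2}G\le C_\gamma$ there. Thus $\int u^2G\le C_\gamma+o(1)$, which is \eqref{start}.

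\medskip
\emph{Step 3: An estimate with polynomial loss.}
Define $K=(3+2C_1)/\theta$ and $N=(4+2\chi)/(\chi-1)$. For $\beta\ge1$ we take $\gamma=K\beta+N$, so that the weight \eqref{GZF} is
\[
G_\beta=s^{-N}\Phi^\beta,\qquad\text{where}\quad\Phi=s^{-K-n}e^{-\frac{|x|^2}{2s}} .
\]
Since $\beta\ge1$ and $8C_1r^2\le\theta$,
\[
F\ge\frac{K\beta}s+\frac{\beta^2|x|^2}{2s^2},\qquad
\omega\le\frac{2C_1\beta}s+\theta\,\frac{\beta^2|x|^2}{2s^2},\qquad\text{and so}\qquad
\theta F-\frac{2\beta}s-\omega\ge1 .
\]
Choose $\kappa=(1+\theta)F$. Then $\kappa-F=\theta F$ and $2F-q\kappa=(3-q)\theta F\ge\theta F$, so the coefficients of $D$ and $\cH$ in \eqref{carl} are at least $1$. Also $\kappa+|\nabla\kappa|\le C\beta^2s^{-2}$. On $Q_r\setminus Q_{r/2}$ the function $s^{-N}\Phi$ is bounded by a constant $L$, and hence $G_\beta\le L^\beta$ there. From \eqref{carl}, \eqref{bounds} and \eqref{bdry} we obtain
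\begin{equation}\label{crude}
\int\big[(Zu)^2+|\nabla u|^2+|u|^q\big]G_\beta\le C\beta^4\int s^{-4}u^2G_\beta+CL^\beta+o(1).
\end{equation}

\medskip
\emph{Step 4: Iteration.}
Let $\zeta=s^2|u|^{1+q/2}G_\beta$. We have
\[
|\nabla_X(s^2G_\beta)|\le C\beta G_\beta,\qquad s^2|\nabla_Xu|\le C\beta(|Zu|+|\nabla u|),\qquad|u|^{1+q/2}\le C|u|^q,
\]
and therefore
\[
\zeta+|\nabla_X\zeta|\le C\beta\big[|u|^q+|u|^{q/2}(|Zu|+|\nabla u|)\big]G_\beta\le C\beta\big[(Zu)^2+|\nabla u|^2+|u|^q\big]G_\beta .
\]
The numbers $\chi$ and $N$ were chosen so that $\zeta^\chi=s^{-4}u^2G_{\chi\beta}$. By \eqref{chi}, $W^{1,1}(Q_r)$ embeds in $L^\chi(Q_r)$, and so
\begin{equation}\label{sob}
\Big(\int s^{-4}u^2G_{\chi\beta}\Big)^{1/\chi}\le C\beta\int\big[(Zu)^2+|\nabla u|^2+|u|^q\big]G_\beta .
\end{equation}
Set
\[
J(\beta)=L^\beta+\limsup_{a\to0}\int s^{-4}u^2G_\beta .
\]
One application of \eqref{start}, with a fixed large $\gamma$, gives $J(1)\le C$. Combining \eqref{crude} and \eqref{sob} gives
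\[
J(\chi\beta)\le\big(C\beta^5J(\beta)\big)^\chi\qquad\text{for all }\beta\ge1,
\]
where we may take $C\ge1$. Consequently there is a constant $L_1$ such that, for $\beta=1,\chi,\chi^2,\dots$,
\[
J(\beta)^{1/\beta}\le J(1)\prod_{i=0}^\infty\big(C\chi^{5i}\big)^{\chi^{-i}}\le L_1 .
\]
Let $\Phi_0=t^{-K-n}e^{-|x|^2/(2t)}$ be the limit of $\Phi$ as $a\to0$. By Fatou's lemma, $\int u^2(\Phi_0/L_1)^\beta\le1$ for these values of $\beta$. Letting $\beta\to\infty$, we find that $u=0$ where $\Phi_0>L_1$. For a small constant $\tau$, the set $\{|x|^2<t<\tau\}$ lies in $Q_{r/2}$, and on it $\Phi_0\ge e^{-1/2}\tau^{-K-n}>L_1$. Hence $v=u=0$ on this set.
\end{proof}

It remains to chain the paraboloids together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x_1\in\Om$ and $0<t_1<T$. Choose a Lipschitz path $\xi:[0,t_1]\to\Om$ from $x_0$ to $x_1$, with Lipschitz constant $\ell$. Let $\tau$ be given by Lemma \ref{local} for $E=\{(\xi(t),t):0\le t\le t_1\}$. Take an integer $m$ so large that $d=t_1/m$ satisfies $d<\tau$ and $\ell^2d<\lambda$, and put $P_j=(\xi(jd),jd)$ for $0\le j\le m$. For $j<m$,
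\[
\lambda^{-1}|\xi((j+1)d)-\xi(jd)|^2\le\lambda^{-1}\ell^2d^2<d<\tau,
\]
so $P_{j+1}$ lies in the open paraboloid with vertex $P_j$ described in Lemma \ref{local}. If $v$ vanishes to infinite order in space at $P_j$, it is therefore zero near $P_{j+1}$, and in particular vanishes to infinite order there. Starting from $P_0=(x_0,0)$, we arrive at $v(x_1,t_1)=v(P_m)=0$. Thus $v=0$ in $\Om\times(0,T)$, and by continuity in $\Om_T$.
\end{proof}

\end{document}
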